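\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathrm{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Ex}{\mathcal{E}}

\begin{document}

\title{Optimal parameter estimation in LISA Pathfinder experiments with an unknown noise spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The calibration of a drag-free instrument such as the LISA Technology Package (LTP) is usually judged against the Cram\'er-Rao bound, which assumes that the noise spectrum is known. In this work we find the smallest attainable error when the cross-spectrum has to be learnt from the same data. For $N$ samples of $p$ channels, and stationary Gaussian noise whose correlations decay over $\tau$ samples, the optimal variance exceeds the Cram\'er-Rao bound by the fraction $\kappa\,\tau\ln N/N$. The coefficient $\kappa$ is an explicit function of the injected signals. It equals $p$ for broadband signals and has a closed form for sequences of sinusoids. We prove that no estimator has a smaller worst-case error, and that an exactly unbiased empirical Bayes estimator attains this one. Both statements hold for every injection and for the combination of any number of experiments, with a uniform remainder of order $\sqrt{\ln N}/N$. They are derived for the linearized response and carry over to the closed-loop model at high signal-to-noise ratio.
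\end{abstract}

\maketitle

\section{Introduction}

LISA Pathfinder demonstrated the free fall of test masses at the level needed for the gravitational wave observatory LISA~\cite{Armano16}. Its instrument, the LISA Technology Package (LTP), works in closed loop. The residual acceleration can therefore be recovered only after a set of gains, stiffnesses and cross-couplings has been measured. This is done in a series of experiments in which known signals are injected into the loops.

In the second Mock Data Challenge, Nofrarias \emph{et al.}~\cite{Nofrarias10} analyzed three such experiments with a Gaussian likelihood, treating an estimate of the noise spectrum as exact. They found numerically that the posterior widths agree with the Cram\'er-Rao bound (CRB), and they merged the experiments by multiplying Gaussian posteriors. Later work dropped the assumption of a known spectrum. The spectrum can be marginalized frequency by frequency~\cite{Rover11,Vitale14,Sala25}, an approach that was applied to the flight data~\cite{Armano18}. For LISA, flexible models of the whole cross-spectrum are being developed~\cite{Vajpeyi26,Liu26,Hoy26}, as well as Fisher matrix formulae for a wrongly modelled noise~\cite{Burke26}. These works describe particular analyses. They do not determine how much precision every analysis must lose.

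The closest results come from time series regression. Hannan~\cite{Hannan63} showed that weighting with an estimated spectrum reaches the CRB to first order. Rothenberg~\cite{Rothenberg84} computed the next term for noise models with a fixed number of parameters. Xiao and Phillips~\cite{Xiao98} did so for kernel estimates of the spectrum, where the usual kernels give a relative excess variance of order $N^{-4/5}$. Second-order lower bounds valid for all estimators are known in other semiparametric problems~\cite{Golubev00,Dalalyan06}. We know of none for an unknown noise spectrum.

This paper gives such a bound together with an estimator that attains it. For noise whose correlations decay exponentially, the optimal error $\sigma$ of a parameter obeys
\begin{equation}
\frac{\sigma^2}{\sigma^2_{\rm CRB}}=1+\kappa\,\frac{\tau\ln N}{N}+O\!\left(\frac{\sqrt{\ln N}}{N}\right),
\qquad 0\le\kappa\le p+1 ,
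\label{eq.main}
\end{equation}
where $\kappa$ is computed from the injected signals. The result holds for each injection separately, and its remainder does not depend on the signals or on the number of experiments combined. We use the exact time-domain covariance, so there is no window and no assumption of independent Fourier bins. The work is entirely analytical.

\section{LTP experiments with unknown noise}

\subsection{Dynamical model}

In the closed-loop model of Ref.~\cite{Nofrarias10}, the $p=2$ interferometer outputs respond to an injection $\vec o_i$ as
\begin{equation}
\vec o=\mathbf{G_s}(\Theta)\,\vec o_i+\vec n .
\label{eq.loop}
\end{equation}
Here $\Theta$ contains two controller gains, two stiffnesses and the interferometer cross-coupling. The injection is fixed in advance, so the first term is deterministic. The second term is the force and readout noise as seen at the output of the loop. Since its spectrum will be unknown, we do not have to assume that it is independent of $\Theta$.

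As in any comparison with the CRB, we linearize the response about a reference point. Experiment $e$ then gives $N$ samples of $p$ channels,
\begin{equation}
y_e=X_e\,\theta+n_e\in\mathbb{R}^{Np},
\label{eq.lin}
\end{equation}
where $\theta\in\mathbb{R}^d$ is the offset from the reference and the columns of $X_e$ are the derivatives of the sampled response. We allow any $X_e$, $p$ and $d$. Section~\ref{sec.impl} returns to Eq.~(\ref{eq.loop}).

\subsection{Noise model}

The noise in an experiment is stationary and Gaussian, with zero mean, autocovariance $R_h=\E\,n_{t+h}n_t^T$ and cross-spectrum $S(\omega)=\sum_hR_he^{-\ii h\omega}$. All that we know about it is that, for given positive $a$, $L$ and $\tau$,
\begin{equation}
S(\omega)\succeq aI,\qquad \|R_h\|\le Le^{-|h|/\tau}.
\label{eq.class}
\end{equation}
The symbol $\succeq$ is the order of positive semidefinite matrices and $\|\cdot\|$ is the operator norm. It follows that $S\preceq bI$ with $b=L\coth(1/2\tau)$. White noise passed through stable digital filters of any order, which is how the mock data were produced, satisfies the second condition for some $L$ and $\tau$. A fixed prewhitening filter may first be applied to the data and to the response.

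For a matrix function $F(\omega)=\sum_hF_he^{-\ii h\omega}$ with real coefficients, $T(F)$ denotes the $Np\times Np$ matrix whose $(t,s)$ block is $F_{t-s}$. If $F\succeq0$ then $T(F)\succeq0$, and $\|T(F)\|\le\|F\|_\infty=\sup_\omega\|F(\omega)\|$. The noise covariance in experiment $e$ is $\Sigma_e=T(S_e)$. We write $\langle\cdot\rangle$ for the average over $\omega$, and $\|\cdot\|_q$ for the $L^q$ norm of the magnitude of a random quantity.

Constants $C$, including those hidden in $O(\cdot)$, depend only on $p,d,a,L,\tau$ and the moment order $q$. We take $N$ larger than such a constant.

Let $\Psi=S^{1/2}$ be the Hermitian square root, with coefficients $\psi_h=\psi_{-h}^T$. By Eq.~(\ref{eq.class}), the functions $\Psi$, $\Psi^{-1}$ and $S^{-1}$ have third derivatives bounded by $C$. The coefficients of each therefore satisfy
\begin{equation}
\sum_h(1+|h|)\,\|F_h\|\le C .
\label{eq.summable}
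\end{equation}

\subsection{Experiments}

We consider $K\ge1$ independent experiments. Each has its own unknown spectrum $S_e$ in the class~(\ref{eq.class}), and any signal-free stretch of its record counts towards $N$. An experiment need not determine all the parameters. If it does not involve one of them, the corresponding column of $X_e$ is zero.

Symbols without the index $e$ refer to all experiments stacked together, so that $\Sigma$ is block diagonal. We only require that $X$ has rank $d$. The CRB for known noise is $J^{-1}$, where
\begin{equation}
J=X^T\Sigma^{-1}X .
\end{equation}
We will use the whitened quantities
\begin{equation}
\nu=\Sigma^{-1/2}n,\qquad U=\Sigma^{-1/2}XJ^{-1/2},\qquad \Pi=I-UU^T .
\end{equation}
The vector $\nu$ is standard Gaussian, $U$ has orthonormal columns, and $\Pi$ projects out the signal. The share of the information carried by experiment $e$ is $w_e=\tr U_e^TU_e$, and $\sum_ew_e=d$.

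\section{Data analysis}

\subsection{Bayesian estimation}

If $\Sigma_e$ were known, the likelihood of experiment $e$ would be Gaussian in $\theta$. We keep this form and estimate $\Sigma_e$ from the experiment itself. Let $r$ be the residual of the unweighted least-squares fit of $y_e$ to the columns of $X_e$, and put
\begin{equation}
m=\left\lceil\frac{\tau}{2}\ln N\right\rceil,\qquad
\hat R_h=\hat R_{-h}^T=\frac1N\sum_{t=1}^{N-h}r_{t+h}r_t^T\quad(0\le h\le m),\qquad
\hat S^{\rm raw}_e=\sum_{|h|\le m}\hat R_he^{-\ii h\omega}.
\label{eq.shat}
\end{equation}
We obtain $\hat S_e$ by clipping the eigenvalues of $\hat S^{\rm raw}_e(\omega)$ to $[a/2,2b]$, and set $\hat\Sigma_e=T(\hat S_e)$. The experiment is then summarized by
\begin{equation}
\hat J_e=X_e^T\hat\Sigma_e^{-1}X_e,\qquad \hat\xi_e=X_e^T\hat\Sigma_e^{-1}y_e .
\label{eq.summary}
\end{equation}
With a uniform prior and invertible $\hat J_e$, the posterior has mean $\hat J_e^{-1}\hat\xi_e$ and covariance $\hat J_e^{-1}$. This is a time-domain version of Hannan's procedure, with the logarithmic cut-off that is classical for analytic spectra~\cite{Efromovich98}.

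To describe the error of the spectrum we need a basis of perturbations. With $E_{jk}$ the $p\times p$ matrix units, we take
\begin{equation}
G=E_{jk}e^{-\ii h\omega}+E_{kj}e^{\ii h\omega}\quad(1\le h\le m,\ \text{all } j,k),
\end{equation}
together with $G=E_{jk}+E_{kj}$ for $j<k$ and $G=\sqrt2E_{jj}$ at lag $h=0$. These functions are orthonormal for $\frac12\langle\tr GG'\rangle$ and satisfy $\|G\|_\infty\le2$. An index $\alpha$ will label an experiment together with a basis function $G_\alpha$, of lag $h_\alpha$. There are at most $Cm$ indices $\alpha\in e$ for each experiment.

In each experiment we may write $n_t=\sum_l\psi_l\,\varepsilon_{t-l}$ with independent standard Gaussian vectors $\varepsilon_t$. For $\varepsilon=(\varepsilon_1,\dots,\varepsilon_N)$ define
\begin{equation}
\zeta_\alpha=\frac{\varepsilon^TT(G_\alpha)\,\varepsilon-\tr T(G_\alpha)}{2N},
\qquad\text{so that}\qquad
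\E\,\zeta_\alpha\zeta_\beta=\delta_{\alpha\beta}\,\frac{N-h_\alpha}{N^2}.
\label{eq.zeta}
\end{equation}
We will use the fact that $\|\cdot\|_q\le C\|\cdot\|_2$ for polynomials of degree at most three in Gaussian variables~\cite{Janson97}.

\medskip\noindent\textbf{Lemma 1.} \emph{For every $q\ge1$,}
\begin{equation}
\hat S^{\rm raw}_e-S_e=\sum_{\alpha\in e}\zeta_\alpha\Psi_eG_\alpha\Psi_e+F,
\qquad \sum_h\|F_h\|_q\le CN^{-1/2}.
\label{eq.lemma1}
\end{equation}

\noindent\emph{Proof.} Let $Z_j=N^{-1}\sum_t\varepsilon_{t+j}\varepsilon_t^T-\delta_{j0}I$, where $t$ and $t+j$ run over $1,\dots,N$. Then $\|Z_j\|_q\le CN^{-1/2}$ for all $j$, and $\sum_{\alpha\in e}\zeta_\alpha G_\alpha=\sum_{|j|\le m}Z_je^{-\ii j\omega}$.

Replacing $r$ by $n$ in Eq.~(\ref{eq.shat}) changes an entry of $\hat R_h$ by $n^TAn/N$, where $A$ has rank at most $2d$ and norm at most $2$. This is $O(1/N)$ in $L^q$. Next we insert $n_t=\sum_l\psi_l\varepsilon_{t-l}$. The sum that multiplies $\psi_l$ and $\psi_{l'}^T$ differs from the sum in $Z_{h-l+l'}$ by at most $C(|h|+|l|+|l'|)$ terms. By Eq.~(\ref{eq.summable}), for $|h|\le m$,
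\begin{equation}
\hat R_h-R_h=\sum_{l,l'}\psi_lZ_{h-l+l'}\psi_{l'}^T+O\!\left(\frac{1+|h|}{N}\right)\quad\text{in }L^q .
\end{equation}
The $h$-th coefficient of $\sum_\alpha\zeta_\alpha\Psi G_\alpha\Psi$ is the same double sum restricted to $|h-l+l'|\le m$. For given $l$ and $l'$, at most $2|l-l'|$ values of $h$ satisfy exactly one of the conditions $|h|\le m$ and $|h-l+l'|\le m$. Hence
\begin{equation}
\sum_h\|F_h\|_q\le\frac{C}{\sqrt N}\sum_{l,l'}|l-l'|\,\|\psi_l\|\,\|\psi_{l'}\|+\frac{Cm^2}{N}+\sum_{|h|>m}\|R_h\| .
\end{equation}
The last sum is at most $Ce^{-m/\tau}\le CN^{-1/2}$, and the other two terms obey the same bound. $\square$

\subsection{Optimal parameter estimation errors}

We now ask how small the error of any method can be. Let
\begin{equation}
B_\alpha=\Sigma_e^{-1/2}\,T(\Psi_eG_\alpha\Psi_e)\,\Sigma_e^{-1/2}\qquad(\alpha\in e),
\end{equation}
extended by zero to the other experiments. Since $-2S\preceq\Psi G_\alpha\Psi\preceq2S$, we have $\|B_\alpha\|\le2$. The central quantity of this paper is the $d\times d$ matrix
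\begin{equation}
\Ex=\frac1N\sum_\alpha U^TB_\alpha\Pi B_\alpha U .
\label{eq.excess}
\end{equation}
It has the form of Rothenberg's second-order term~\cite{Rothenberg84}, with a number of noise parameters that grows with $N$. Each summand is positive semidefinite and has norm at most $4w_e$, so $\|\Ex\|\le Cm/N$. For a combination of parameters $c^T\theta$, with $c\ne0$, we define
\begin{equation}
\sigma_c^2=c^TJ^{-1}c,\qquad P_c=\frac{c^TJ^{-1/2}\,\Ex\,J^{-1/2}c}{\sigma_c^2}.
\end{equation}

Fix $a_0>a$ and $L_0<L$; the constants may now depend on these too. Let $S^0=(S^0_e)$ be any spectra that satisfy Eq.~(\ref{eq.class}) with $a_0$ and $L_0$. Let $\mathcal N$ consist of the spectra $(S_e)$ in the class~(\ref{eq.class}) with $\max_e\|S_e-S^0_e\|_\infty\le\gamma$, where $\gamma=m^2/\sqrt N$.

\medskip\noindent\textbf{Result 1.} \emph{For all $K$, $X$ and $c$, every estimator $\phi(y)$ of $c^T\theta$ satisfies}
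\begin{equation}
\sup_{\theta\in\mathbb{R}^d,\ S\in\mathcal N}\ \frac{\E\,(\phi-c^T\theta)^2}{\sigma_c^2}\ \ge\ 1+P_c(S^0)-\frac{C\sqrt m}{N}.
\label{eq.lower}
\end{equation}

The estimator may be biased, and it may be told $S^0$. The proof uses a van Trees inequality~\cite{Gill95}, as is usual for second-order bounds~\cite{Dalalyan06}. Here we apply it to the estimate that a known spectrum would give, with test functions that depend on the data. We first prepare two identities.

\subsubsection{Two auxiliary identities}

\noindent\textbf{Lemma 2.} \emph{Let $\epsilon$ be a standard Gaussian vector. Let $\chi_\alpha=\epsilon^TQ_\alpha\epsilon-\tr Q_\alpha$ with $Q_\alpha$ symmetric, and let $g_\alpha=v_\alpha^T\epsilon$. Suppose that, for $\alpha\in e$ and $\beta\in e'$, we have $|v_\alpha|^2\le Cw_e$ and $\|Q_\alpha Q_\beta\|\le\mu^2(\delta_{ee'}+\sqrt{w_ew_{e'}})$. Then}
\begin{equation}
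\E\Big(\sum_\alpha\chi_\alpha g_\alpha\Big)^2=\sum_{\alpha,\beta}\E[\chi_\alpha\chi_\beta]\,\E[g_\alpha g_\beta]+O(\mu^2m^2).
\end{equation}

\noindent\emph{Proof.} Two Gaussian integrations by parts give
\begin{equation}
\E[\chi_\alpha\chi_\beta g_\alpha g_\beta]=\E[\chi_\alpha\chi_\beta]\,\E[g_\alpha g_\beta]+4v_\alpha^T(Q_\alpha Q_\beta+Q_\beta Q_\alpha)v_\beta .
\end{equation}
The last terms add up in magnitude to at most $C\mu^2m^2[\sum_ew_e+(\sum_ew_e)^2]$. $\square$

\medskip\noindent\textbf{Lemma 3.} \emph{Let $S$ satisfy Eq.~(\ref{eq.class}), let $\Sigma=T(S)$, and let $D(\omega)$ be bounded and Hermitian with real coefficients. Then}
\begin{align}
T(D)\,\Sigma^{-1}T(D)&\preceq T(DS^{-1}D),\label{eq.schur}\\
\tr\big[\Sigma^{-1}T(D)\big]^2&\le(N+C)\,\big\langle\tr(S^{-1}D)^2\big\rangle .\label{eq.trace}
\end{align}

\noindent\emph{Proof.} Regard the matrix functions as filters acting on square-summable sequences. For $x$ supported on $1,\dots,N$, completing the square gives
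\begin{equation}
x^T\big[T(DS^{-1}D)-T(D)\Sigma^{-1}T(D)\big]x=\min_{x'}\big|\Psi^{-1}Dx-\Psi x'\big|^2,
\label{eq.gap}
\end{equation}
where $x'$ has the same support. This proves Eq.~(\ref{eq.schur}), and $D=I$ gives $\Sigma^{-1}\preceq T(S^{-1})$. With $H=DS^{-1}D\succeq0$, the left side of Eq.~(\ref{eq.trace}) is therefore at most
\begin{equation}
\tr\big[T(S^{-1})T(H)\big]=\sum_{|h|<N}(N-|h|)\tr\big[(S^{-1})_hH_{-h}\big]
\le N\langle\tr S^{-1}H\rangle+\langle\tr H\rangle\sum_h|h|\,\|(S^{-1})_h\| .
\end{equation}
It remains to use $\tr H\le b\tr S^{-1}H$ and Eq.~(\ref{eq.summable}). $\square$

\subsubsection{Proof of Result 1}

\paragraph{Normalization.} After a linear change of parameters, $X$ has orthonormal columns. We scale $c$ so that $\sigma_c=1$ at $S^0$, and define
\begin{equation}
x=\Sigma^{-1}XJ^{-1}c,\qquad \Omega=\Sigma^{-1}-\Sigma^{-1}XJ^{-1}X^T\Sigma^{-1}=\Sigma^{-1/2}\Pi\Sigma^{-1/2}.
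\end{equation}
With $T_\alpha=T(\Psi_eG_\alpha\Psi_e)$ placed in block $e$, Eq.~(\ref{eq.excess}) gives
\begin{equation}
P_c=\frac{1}{N\sigma_c^2}\sum_\alpha x^TT_\alpha\Omega T_\alpha x .
\label{eq.pc}
\end{equation}
Because $aI\preceq\Sigma\preceq bI$, the quantities $x$, $\Omega$, $T_\alpha$ and $\sigma_c^2$ are bounded by $C$, and they change by $O(\gamma)$ over $\mathcal N$. The matrix $T_\alpha$ acts only on the part $x_e$ of $x$, and $|x_e|^2\le Cw_e$. Hence a sum like the one in Eq.~(\ref{eq.pc}) changes by at most $Cm$ times the change in its factors, whatever the value of $K$. In particular,
\begin{equation}
|P_c(S)-P_c(S^0)|\le Cm\gamma/N\le C/N\qquad(S\in\mathcal N).
\label{eq.cont}
\end{equation}

\paragraph{A prior on the spectra.} Let $m_0=\lceil\sqrt m\,\rceil$, and let $\Phi_e$ be the truncation of $\Psi^0_e$ to lags $|h|\le m_0$. By Eq.~(\ref{eq.summable}), $\|\Phi_e-\Psi_e^0\|_\infty\le C/\sqrt m$. In the rest of this proof $\alpha$ runs only over $h_\alpha\le m-3m_0$. Consider the spectra
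\begin{equation}
S_e=S^0_e+\sum_{\alpha\in e}z_\alpha\,\Phi_eG_\alpha\Phi_e .
\end{equation}
The $z_\alpha$ are independent, with density $\varpi(z)=\eta^{-1}\cos^2(\pi z/2\eta)$ on $[-\eta,\eta]$ and $\eta=\sqrt{m/N}$. The Fisher information of $\varpi$ is $\pi^2/\eta^2$.

The perturbation has coefficients of norm at most $C\eta$, and they vanish for $|h|>m-m_0$. At the remaining lags, the room left by Eq.~(\ref{eq.class}) is at least
\begin{equation}
(L-L_0)\,e^{-(m-m_0)/\tau}\ge(L-L_0)\,e^{(\sqrt m-1)/\tau}N^{-1/2},
\end{equation}
which exceeds $C\eta$ for large $N$. Also $\|S_e-S_e^0\|_\infty\le Cm\eta\le\gamma\le a_0-a$. The prior is thus supported in $\mathcal N$. We write $\dot\Sigma_\alpha=\partial\Sigma/\partial z_\alpha$, which does not depend on $z$.

\paragraph{Removing the Cram\'er-Rao term.} Call the supremum in Eq.~(\ref{eq.lower}) $1+\varrho$, and assume that it is finite. Give $\theta$ an independent Gaussian prior with zero mean and covariance $\lambda I$. Let $J_\lambda=J+I/\lambda$, and define $x_\lambda$ and $\Omega_\lambda$ like $x$ and $\Omega$, with $J_\lambda^{-1}$ in place of $J^{-1}$. Given $z$ and $y$, the posterior of $c^T\theta$ has mean $x_\lambda^Ty$ and variance $c^TJ_\lambda^{-1}c$. Averaging over both priors,
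\begin{equation}
(1+\varrho)\,\E\,\sigma_c^2\ \ge\ \E\,c^TJ_\lambda^{-1}c+\E\,(\phi-x_\lambda^Ty)^2 .
\label{eq.bayes}
\end{equation}
Given $z$ alone, $y$ is Gaussian with zero mean and inverse covariance $\Omega_\lambda$. Its score $\ell_\alpha$ with respect to $z_\alpha$, and the derivative of the posterior mean, are
\begin{equation}
\ell_\alpha=\tfrac12\big(y^T\Omega_\lambda\dot\Sigma_\alpha\Omega_\lambda y-\tr\Omega_\lambda\dot\Sigma_\alpha\big),\qquad
\partial_\alpha(x_\lambda^Ty)=-x_\lambda^T\dot\Sigma_\alpha\Omega_\lambda y .
\end{equation}

Let $x^0$ and $\Omega^0$ be the values of $x$ and $\Omega$ at $z=0$. We choose
\begin{equation}
g_\alpha=-x^{0T}\dot\Sigma_\alpha\Omega^0y,\qquad
Y_1=\sum_\alpha g_\alpha\ell_\alpha,\qquad
Y_2=\sum_\alpha g_\alpha\frac{\varpi'(z_\alpha)}{\varpi(z_\alpha)} .
\end{equation}
The $g_\alpha$ are functions of $y$ that do not involve $z$. Integrating by parts in each $z_\alpha$ at fixed $y$ therefore gives
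\begin{equation}
\E\big[(\phi-x_\lambda^Ty)(Y_1+Y_2)\big]=\sum_\alpha\E\big[g_\alpha\,\partial_\alpha(x_\lambda^Ty)\big].
\label{eq.vantrees}
\end{equation}
We now let $\lambda\to\infty$ with $N$ and $K$ fixed. Since $\Omega^0X=0$, the $g_\alpha$ depend only on the noise. Since $\Omega_\lambda X=O(1/\lambda)$, the vector $\Omega_\lambda y$ tends to $\Omega n$ in every $L^q$. The three moments below are evaluated in this limit.

\paragraph{The three moments.} Put $s=\sum_\alpha x^{0T}\dot\Sigma_\alpha\Omega^0\dot\Sigma_\alpha x^0$, so that $0\le s\le Cm$. Replacing $\Phi$ by $\Psi^0$ and restoring the $3m_0$ omitted lags each change this sum by $O(\sqrt m)$. By Eq.~(\ref{eq.pc}),
\begin{equation}
s=NP_c(S^0)+O(\sqrt m).
\label{eq.s}
\end{equation}

At fixed $z$, the right side of Eq.~(\ref{eq.vantrees}) is $\sum_\alpha x^{0T}\dot\Sigma_\alpha\Omega^0\Sigma\Omega\dot\Sigma_\alpha x$. At $z=0$ this equals $s$, because $\Omega\Sigma\Omega=\Omega$. For general $z$ it is $s+O(m\gamma)=s+O(1)$. In the same way, $\sum_\alpha\E[g_\alpha^2\,|\,z]=s+O(1)$.

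For $Y_2$, note that $\E[g_\alpha g_\beta\,|\,z]$ is an affine function of $z$. If $\alpha\ne\beta$, each of its terms is independent of at least one of $z_\alpha$ and $z_\beta$. As $\varpi'/\varpi$ has zero mean, only the diagonal terms survive, and
\begin{equation}
\E\,Y_2^2\le Cm/\eta^2=CN .
\end{equation}

For $Y_1$, fix $z$ and put $\dot B_\alpha=\Sigma^{-1/2}\dot\Sigma_\alpha\Sigma^{-1/2}$. Then $\ell_\alpha=\nu^TQ_\alpha\nu-\tr Q_\alpha$ with $Q_\alpha=\frac12\Pi\dot B_\alpha\Pi$. For indices in different experiments, $\dot B_\alpha\Pi\dot B_\beta=-\dot B_\alpha UU^T\dot B_\beta$ has norm at most $C\sqrt{w_ew_{e'}}$. Thus Lemma~2 applies with $\mu=C$.

To bound the covariance of the scores, take real numbers $t_\alpha$ and put $D_e=\sum_{\alpha\in e}t_\alpha\Phi_eG_\alpha\Phi_e$. Then
\begin{equation}
\E\Big[\Big(\sum_\alpha t_\alpha\ell_\alpha\Big)^2\,\Big|\,z\Big]
\le\frac12\sum_e\tr\big[\Sigma_e^{-1}T(D_e)\big]^2
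\le(N+C)\max_e\big\|S_e^{-1/2}\Phi_e\big\|_\infty^4\sum_\alpha t_\alpha^2 .
\end{equation}
The first step drops the projections $\Pi$. The second uses Eq.~(\ref{eq.trace}) and the orthonormality of the $G_\alpha$. The maximum is at most $1+C/\sqrt m$, so Lemma~2 gives
\begin{equation}
\E\,Y_1^2\le N\big(1+C/\sqrt m\big)(s+C)+Cm^2\le N\big(s+C\sqrt m\big).
\end{equation}

\paragraph{Conclusion.} The triangle inequality and $s\le Cm$ give $\E(Y_1+Y_2)^2\le N(s+C\sqrt m)$. We apply the Cauchy-Schwarz inequality to Eq.~(\ref{eq.vantrees}) and insert the result in Eq.~(\ref{eq.bayes}):
\begin{equation}
\varrho\;\E\,\sigma_c^2\ \ge\ \frac{[\max(s-C,0)]^2}{N(s+C\sqrt m)}\ \ge\ \frac{s-C'\sqrt m}{N}.
\end{equation}
Since $\E\,\sigma_c^2=1+O(\gamma)$, Eq.~(\ref{eq.s}) yields Eq.~(\ref{eq.lower}). $\square$

\subsection{Combining the results of experiments}

\subsubsection{The combination rule}

We multiply the Gaussian likelihoods of the experiments, as proposed in Ref.~\cite{Nofrarias10}. In terms of the summaries~(\ref{eq.summary}), the posterior mean is
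\begin{equation}
\hat\theta=\Big(\sum_e\hat J_e\Big)^{-1}\sum_e\hat\xi_e .
\label{eq.rule}
\end{equation}
In this form the rule also accepts experiments with singular $\hat J_e$. Its weights are random, and they come from the same data that they multiply. One might fear that the resulting errors build up over a long mission. They do not.

\medskip\noindent\textbf{Result 2.} \emph{For all $K$, $X$ and $\theta$, and all spectra in the class~(\ref{eq.class}), the estimator~(\ref{eq.rule}) is exactly unbiased and}
\begin{equation}
J^{1/2}\,\mathrm{cov}(\hat\theta)\,J^{1/2}=I+\Ex+O\big(\sqrt m/N\big).
\label{eq.upper}
\end{equation}

Together with Result~1 and Eq.~(\ref{eq.cont}), this determines the optimal error:
\begin{equation}
\inf_\phi\ \sup_{\theta,\ S\in\mathcal N}\ \frac{\E\,(\phi-c^T\theta)^2}{\sigma_c^2}=1+P_c(S^0)+O\big(\sqrt m/N\big).
\label{eq.minimax}
\end{equation}
A single estimator, which does not use $S^0$, attains this value for all $c$ and all $S^0$.

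\subsubsection{Proof of Result 2}

\paragraph{Splitting off the known-noise error.} Let $W=\Sigma^{1/2}\hat\Sigma^{-1}\Sigma^{1/2}$ and $M=U^TWU$. Because of the clipping, $\|W\|$ and $\|M^{-1}\|$ never exceed $C$. We have
\begin{equation}
J^{1/2}(\hat\theta-\theta)=U^T\nu+\delta,\qquad \delta=M^{-1}U^T(W-I)\,\Pi\nu .
\end{equation}
The residuals do not change when a vector in the range of $X$ is added to the data. Hence $W$ is a function of $\Pi\nu$, and this function is even. It follows that $\delta$ has zero mean and is independent of $U^T\nu$. So $\hat\theta$ is unbiased, and the left side of Eq.~(\ref{eq.upper}) equals $I+\E\,\delta\delta^T$. This step is classical~\cite{Kackar84}.

\paragraph{The weights of one experiment.} Put $\Delta=\Sigma_e^{-1/2}T(\hat S^{\rm raw}_e-S_e)\Sigma_e^{-1/2}$ and $\Delta_1=\sum_{\alpha\in e}\zeta_\alpha B_\alpha$. Lemma~1 and Eq.~(\ref{eq.summable}) give
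\begin{equation}
\sum_h\big\|(\hat S^{\rm raw}_e-S_e)_h\big\|_q\le Cm/\sqrt N .
\end{equation}
Clipping can only occur if $\|\hat S^{\rm raw}_e-S_e\|_\infty>a/2$. By Markov's inequality, the probability of this is smaller than any fixed power of $1/N$. Without clipping, $W_e=(I+\Delta)^{-1}=I-\Delta+\Delta^2-\Delta^3W_e$. We can therefore write
\begin{equation}
W_e=I-\Delta_1+V_e,\qquad V_e=(\Delta_1-\Delta)+\Delta^2+V_e',\qquad \|V'_e\|_q\le Cm^3N^{-3/2}.
\end{equation}
The bound on $V_e'$ includes the clipping event, on which $\|V_e'\|\le C(1+\|\Delta\|)^2$.

Both $\Delta_1-\Delta$ and $\Delta^2$ are linear combinations of nonrandom matrices of norm at most $C$. The $L^q$ norms of their random coefficients add up to at most $CN^{-1/2}$ and $Cm^2/N$, respectively. If $A$ is nonrandom and $v$ is a fixed unit vector, then $v^TA\nu_e$ is Gaussian with variance at most $\|A\|^2$. For $V'_e$ we simply use $\|\nu_e\|_q\le C\sqrt N$. H\"older's inequality, with $m^3\le C\sqrt N$, now gives
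\begin{equation}
\|V_e\|_q\le CN^{-1/2},\qquad \|v^TV_e\nu_e\|_q\le CN^{-1/2}.
\label{eq.V}
\end{equation}

\paragraph{Summing over the experiments.} Let $\delta_1=-\sum_\alpha\zeta_\alpha U^TB_\alpha\Pi\nu$. Then
\begin{equation}
M\delta=\delta_1+\sum_eU_e^TV_e\nu_e-\Big(\sum_eU_e^TV_eU_e\Big)U^T\nu .
\label{eq.sum}
\end{equation}
The terms of the first sum are independent. They have zero mean, being odd in $\varepsilon$, and by Eq.~(\ref{eq.V}) their $L^4$ norms are at most $C\sqrt{w_e/N}$. Expanding the fourth power shows that their sum is $O(N^{-1/2})$ in $L^4$. The same bound holds for the last term of Eq.~(\ref{eq.sum}), by Eq.~(\ref{eq.V}) and $\sum_ew_e=d$.

We apply Lemma~2 to $v^T\delta_1$, taking for $\epsilon$ the variables $\varepsilon_t$ of all the experiments. The matrices $Q_\alpha=T(G_\alpha)/2N$ have norm at most $1/N$, and their products vanish for different experiments. Thus we may take $\mu=1/N$, and Eq.~(\ref{eq.zeta}) gives
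\begin{equation}
\E\,\delta_1\delta_1^T=\sum_\alpha\frac{N-h_\alpha}{N^2}\,U^TB_\alpha\Pi B_\alpha U+O\!\left(\frac{m^2}{N^2}\right)=\Ex+O\!\left(\frac{m^2}{N^2}\right).
\end{equation}
As $\delta_1$ is a cubic polynomial in Gaussian variables, $\|\delta_1\|_4\le C\sqrt{m/N}$. Moreover,
\begin{equation}
\|M-I\|_4\le\sum_ew_e\|W_e-I\|_4\le Cm/\sqrt N .
\end{equation}
Writing $\delta=M\delta-M^{-1}(M-I)M\delta$, we find $\|\delta-\delta_1\|_2\le CN^{-1/2}$. Hence $\E\,\delta\delta^T=\Ex+O(\sqrt m/N)$. $\square$

\subsection{Implementation}
\label{sec.impl}

For the nonlinear model~(\ref{eq.loop}), write the stacked data as $o=\rho f(\Theta)+n$, where $\rho$ scales the amplitude of the injections. The analysis has three steps.
\begin{enumerate}
\item Find the unweighted least-squares estimate $\tilde\Theta$.
\item Compute the summaries~(\ref{eq.summary}) with $y=o-\rho f(\tilde\Theta)$ and $X=\rho\,\partial f(\tilde\Theta)$.
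\item Add the result of Eq.~(\ref{eq.rule}) to $\tilde\Theta$, obtaining $\hat\Theta$.
\end{enumerate}

Suppose that $\Theta$ is an interior point of a compact convex prior range. Suppose that on this range $f$ is continuously differentiable and one-to-one, with a derivative of rank $d$, and that each $\partial f_e$ has constant rank near $\Theta$. We show that the linear results describe the limit $\rho\to\infty$ at fixed $N$ and $K$.

By compactness, $|\Theta'-\Theta|$ is at most a fixed multiple of $|f(\Theta')-f(\Theta)|$. The least-squares property gives $\rho|f(\tilde\Theta)-f(\Theta)|\le2|n|$, so $\rho|\tilde\Theta-\Theta|$ is at most a fixed multiple of $|n|$. Therefore $y=X(\Theta-\tilde\Theta)+n'$, where $n'\to n$ and $|n'|$ is also at most a fixed multiple of $|n|$.

It follows that $\rho(\hat\Theta-\Theta)$ equals the estimator~(\ref{eq.rule}) evaluated with the matrix $\partial f(\tilde\Theta)$ and the data $n'$. That estimator is continuous in both arguments, and it grows at most linearly with the data. By dominated convergence, $\rho(\hat\Theta-\Theta)$ tends in mean square to the error of the linear problem with $X=\partial f(\Theta)$. Equation~(\ref{eq.upper}) thus gives its limiting covariance.

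The lower bound carries over as well. At the parameter value $\Theta+\theta/\rho$, the density of $o-\rho f(\Theta)$ converges to that of the linear problem for every $\theta$ and $S$. Le Cam's asymptotic minimax theorem states that, for such a convergent sequence of models, the worst-case quadratic risk is asymptotically at least the minimax risk of the limit model~\cite{Vaart91}.

\subsection{Results and discussion}

It remains to evaluate $\Ex$. Put
\begin{equation}
v_N=\frac{2m+1}{N}=\frac{\tau\ln N+O(1)}{N},\qquad \kappa=\frac{P_c}{v_N}.
\end{equation}
Regard $\tilde x_e=\Sigma_e^{-1}X_eJ^{-1/2}$ as a sequence of $p\times d$ matrices that vanishes outside $1,\dots,N$. Let $u_e=\Psi_e\tilde x_e$ be the filtered sequence, which is the whitened signal and satisfies $\sum_{e,t}u_{e,t}^Tu_{e,t}=I$. With $u^j_{e,t}$ the $j$-th row of $u_{e,t}$, its lagged correlations are the $d\times d$ matrices
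\begin{equation}
\Gamma^{jk}_{e,h}=\sum_t\big(u^j_{e,t+h}\big)^Tu^k_{e,t}.
\end{equation}
Let $w_{\rm end}$ be the sum of $\tr\tilde x_{e,t}^T\tilde x_{e,t}$ over all experiments and over the first and last $2m$ samples of each.

\medskip\noindent\textbf{Result 3.} \emph{For every injection, $0\preceq\Ex\preceq(p+1)v_NI$. More precisely,}
\begin{equation}
\frac{\Ex}{v_N}=pI+\frac{1}{2m+1}\sum_e\sum_{|h|\le m}\Big[\sum_j\Gamma^{jj}_{e,2h}-\sum_{j,k}\Gamma^{jk}_{e,h}\big(\Gamma^{jk}_{e,h}+\Gamma^{jk\,T}_{e,h}\big)\Big]+O\big(w_{\rm end}+m^{-2}\big).
\label{eq.general}
\end{equation}

\noindent\emph{Proof.} Each summand of Eq.~(\ref{eq.excess}) is $U^TB_\alpha^2U-(U^TB_\alpha U)^2$. For $G_\alpha$ of lag $h\ge1$ we have $U^TB_\alpha U=\Gamma^{jk}_{e,h}+\Gamma^{jk\,T}_{e,h}$. Using $\Gamma^{jk\,T}_{e,h}=\Gamma^{kj}_{e,-h}$ and adding the terms of lag zero, the squares sum to the quadratic term in Eq.~(\ref{eq.general}).

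Equation~(\ref{eq.schur}), with $D=\Psi G_\alpha\Psi$, gives $U^TB_\alpha^2U\preceq u_e^TG_\alpha^2u_e$, where $G_\alpha$ acts as a filter. From the definition of the basis,
\begin{equation}
\sum_{\alpha\in e}G_\alpha(\omega)^2=\Big[p(2m+1)+\sum_{|h|\le m}e^{2\ii h\omega}\Big]I\ \preceq\ (p+1)(2m+1)I .
\end{equation}
This proves the bound on $\Ex$ and produces the other two terms of Eq.~(\ref{eq.general}).

Finally we bound what was lost in Eq.~(\ref{eq.schur}). In Eq.~(\ref{eq.gap}), take for $x'$ the restriction of $\Psi^{-1}G_\alpha\Psi x$ to $1,\dots,N$. The gap is then at most $b$ times the energy of that sequence outside the record. By Eq.~(\ref{eq.summable}), the coefficient norms of the filter $\Psi^{-1}G_\alpha\Psi$ add up to at most $C$, and those beyond lag $2m$ add up to at most $C/m$. The gaps therefore sum over $\alpha$ to at most $Cm(w_{\rm end}+m^{-2})$. $\square$

\medskip
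Equations~(\ref{eq.minimax}) and~(\ref{eq.general}) together are Eq.~(\ref{eq.main}). We work out two kinds of injection.

\paragraph{Broadband signals.} Suppose that $w_{\rm end}\to0$, and that the average of $\sum_{e,j,k}\|\Gamma^{jk}_{e,h}\|$ over $|h|\le2m$ tends to zero. Then Eq.~(\ref{eq.general}) gives $\kappa\to p$ for every parameter.

\paragraph{Sequences of sinusoids.} These are the signals of the Mock Data Challenge. Fix $K$ and the spectra. Suppose that each $X_e$ is a sum of finitely many bursts $\mathrm{Re}(A_fe^{\ii\omega_ft})$, plus transients of bounded energy. The amplitudes $A_f\in\mathbb{C}^{p\times d}$ are fixed and the durations $N_f$ are proportional to $N$. The frequencies lie in $(0,\pi)$ and are distinct within an experiment. We assume that $J/N$ has a nonsingular limit, and define
\begin{equation}
\Lambda_f=O_f^\dagger O_f,\qquad O_f=\sqrt{N_f/2}\;\Psi_e(\omega_f)^{-1}A_f\,J^{-1/2}.
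\end{equation}
Thus $\Lambda_f$ is the share of the Fisher matrix carried by burst $f$, and $\sum_f\mathrm{Re}\,\Lambda_f\to I$.

A filter that obeys Eq.~(\ref{eq.summable}) multiplies the amplitude of a burst by its value at $\omega_f$ and adds a transient of bounded energy. The same holds for $\Sigma_e^{-1}$ with the value $S_e(\omega_f)^{-1}$, as one sees by applying $\Sigma_e$ to the candidate and using $\|\Sigma_e^{-1}\|\le1/a$. Consequently $w_{\rm end}\to0$ and, for $|h|\le2m$,
\begin{equation}
\Gamma^{jk}_{e,h}=\sum_{f\in e}\mathrm{Re}\big(e^{-\ii\omega_fh}H^{jk}_f\big)+o(1),\qquad H^{jk}_f=\big(O_f^{j}\big)^\dagger O_f^{k},
\end{equation}
where $O_f^j$ is the $j$-th row of $O_f$.

The average over $h$ in Eq.~(\ref{eq.general}) removes the linear term and all products of different frequencies. Each burst leaves $\frac12\mathrm{Re}\sum_{j,k}H_f^{jk}(H_f^{jk\,\dagger}+\bar H_f^{jk})$, where the bar denotes complex conjugation. Carrying out the sums over $j$ and $k$ gives
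\begin{equation}
\frac{\Ex}{v_N}=pI-\frac12\sum_f\mathrm{Re}\big(\Lambda_f\tr\Lambda_f+\Lambda_f\bar\Lambda_f\big)+o(1).
\label{eq.tones}
\end{equation}

For one parameter measured with $n_{\rm b}$ equally informative bursts, Eq.~(\ref{eq.tones}) gives $\kappa=p-1/n_{\rm b}$. For the amplitude and phase of one tone in one channel it gives $\kappa=0$, as expected, since there is nothing to weight.

For the LTP we have $p=2$ and $d=5$. Let $\bar\kappa=\tr\Ex/(5v_N)$ be the mean coefficient over the five whitened parameters. Since $0\le\tr\Lambda_f\bar\Lambda_f\le(\tr\Lambda_f)^2$, in the limit we have
\begin{equation}
2-\frac15\sum_f(\tr\Lambda_f)^2\ \le\ \bar\kappa\ \le\ 2-\frac1{10}\sum_f(\tr\Lambda_f)^2,\qquad\sum_f\tr\Lambda_f=5 .
\end{equation}
Concentrating the information in a few frequencies thus lowers the cost of the unknown spectrum. This effect is invisible to a design based on the Fisher matrix alone~\cite{Nofrarias16}.

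These results put the agreement with the CRB found in Ref.~\cite{Nofrarias10} on a rigorous footing when the spectrum is estimated from the same data. Relative to the kernel estimators of Ref.~\cite{Xiao98}, the excess variance falls from order $N^{-4/5}$ to order $\ln N/N$ by exploiting the exponential decay in Eq.~(\ref{eq.class}). Result~1 shows that no further gain is possible, in the rate or in the constant. In particular, no marginalized likelihood, spline model or choice of prior can have a smaller worst-case error over this class at order $\ln N/N$.

\section{Summary and future work}

We have found the optimal error for the parameters of an instrument like the LTP when its noise cross-spectrum is unknown. It is the CRB multiplied by $1+\kappa\,\tau\ln N/N$, with $\kappa$ given by Eq.~(\ref{eq.general}) in general and by Eq.~(\ref{eq.tones}) for sinusoidal injections. A truncated autocovariance estimate, followed by the product of Gaussian likelihoods, attains this error without bias. The guarantee does not deteriorate as more experiments are combined.

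The analysis has limits. The noise must be stationary and Gaussian, with a spectrum bounded away from zero. The estimator needs valid values of $a$, $L$ and $\tau$, and the bound on the excess variance grows in proportion to any overestimate of $\tau$. The remainder is smaller than $\tau\ln N/N$ only by a factor of order $\sqrt{\ln N}$, with a constant that depends on the dynamic range of the spectrum. Equation~(\ref{eq.main}) is therefore an asymptotic statement, and its accuracy at mission durations remains to be checked by simulation. The nonlinear model has been treated only at high signal-to-noise ratio, for fixed $N$ and $K$.

Natural next steps are to choose the cut-off from the data, and to find the corresponding constants for spectra with finitely many derivatives or with zeros. The latter case arises in the time-delay interferometry channels of LISA.

\end{document}
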